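\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HDZ}{\mathrm{HDZ}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\title[List decoding and Hausdorff measures]{List decoding, cardinal
invariants of Hausdorff measures, Turing ideals, and coarse similarity}
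\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<s<p$, let $\N^s_p$ be the ideal of subsets of $\R^p$ whose
$s$-dimensional Hausdorff measure is $0$. Its uniformity and covering
number can consistently differ from those of the Lebesgue null ideal. We
settle the problem of whether they can vary with $s$, by showing in ZFC
that they depend on neither $s$ nor $p$. In particular, if the real line
is a union of $\kappa$ sets of dimension less than $1$, then it is a
union of $\kappa$ sets of dimension $0$.

The proof resembles the list decoding method by which Monin, and then
Hirschfeldt, Jockusch, and Schupp, showed that certain real-valued
invariants of Turing degrees take only three values. It yields a
computable $F : 2^\omega \times 2^\omega \to 2^\omega$ such that
$F(A \times B)$ has dimension $1$ for all sets $A$ and $B$ of positive
dimension, measurable or not.

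We also treat a wide range of other gauge functions, show that every
Turing ideal has Hausdorff dimension $0$ or $1$, and characterize the two
cardinals in terms of coarse similarity classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Let $\I$ be a family of subsets of a set $\Omega$ that is closed under
subsets, covers $\Omega$, and does not contain $\Omega$. Its
\emph{uniformity} $\non(\I)$ is the least size of a subset of $\Omega$
that is not in $\I$, and its \emph{covering number} $\cov(\I)$ is the
least size of a subfamily of $\I$ that covers $\Omega$. For an integer
$p$ and a real $s$ with $0<s<p$, let $\N^s_p$ be the ideal of subsets of
$\R^p$ of $s$-dimensional Hausdorff measure $0$. Write $\N$ and
$\mathcal M$ for the Lebesgue null and meager ideals.

Fremlin \cite[534B]{F} showed that $\N^s_p$ has the same additivity and
cofinality as $\N$, and that
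\[
\cov(\mathcal M) \leq \non(\N^s_p) \leq \non(\N) \quad \text{and} \quad
\cov(\N) \leq \cov(\N^s_p) \leq \non(\mathcal M).
\]
Shelah and Stepr\=ans \cite{SS} proved the consistency of
$\non(\N^{1/2}_1)<\non(\N)$, and Elekes and Stepr\=ans \cite{ES} proved
that of $\cov(\N)<\cov(\N^1_2)$. Goto \cite{Go} showed that the Hausdorff
measures given by suitably chosen gauge functions can have many different
uniformities and covering numbers. This work leaves open whether the
ordinary Hausdorff measures can be told apart from each other in the same
way (see \cite{ES,Go}): if $0<s<t<p$, is it consistent that
$\non(\N^s_p) \neq \non(\N^t_p)$, or that $\cov(\N^s_p) \neq
\cov(\N^t_p)$? As far as we know, neither question has been answered for
any such pair $s,t$.

We show that both answers are negative. Let $\HDZ$ be the ideal of
subsets of $2^\omega$ of Hausdorff dimension $0$. Our main result,
Corollary \ref{maincor}, is that ZFC proves
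\[
\non(\N^s_p)=\non(\HDZ) \quad \text{and} \quad \cov(\N^s_p)=\cov(\HDZ)
\]
whenever $0<s<p$. In $2^\omega$ we obtain the same values for Hausdorff
measures whose gauge differs from that of Lebesgue measure only by an
iterated logarithmic factor, no matter how many times the logarithm is
iterated. By the consistency results above, that factor cannot be removed.

The method has a parallel in the study of coarse computability. Hirschfeldt,
Jockusch, and Schupp \cite[Section 4]{HJS} used the density metric to
define a distance between Turing degrees, and showed that its only values
are $0$, $1/2$, and $1$. Their proof has two ingredients. The first, due
to Monin \cite{Mo}, is that a list decodable code turns a weak numerical
hypothesis about each block of a sequence into a short list of
candidates, after which the number in the hypothesis no longer matters.
The second is the observation that the sequences constructed along the
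way do not depend on the oracle they are meant to defeat. Uniformity of
this kind is what one needs to compare cardinal invariants. (Monin and
Nies \cite{MN} obtained a set-theoretic version of Monin's theorem, for
cardinals defined by asymptotic density.) Our proof has similar features, with
a null set in the role of the oracle.

There is a difference, however. Monin needs to pick a correct entry from
his lists only infinitely often, which he can do by the pigeonhole
principle. We need to avoid our lists at almost every stage, and a single
sequence does not provide the means to do so. Miller \cite{Mi} built a
sequence of effective Hausdorff dimension $1/2$ that computes no sequence
of higher dimension, and M\'ath\'e \cite{Mat} showed that for every Borel
$G : \R \to \R$ and $s \in [0,1]$, there is a compact set of dimension
$s$ whose image under $G$ has dimension at most $s$. We therefore use two
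sequences. The first is encoded, and the second selects a coordinate of
the codeword that is not on the list. The second variable comes for free
when we compute uniformities and covering numbers.

The closest result to our construction that we know of is due to Zimand
\cite{Z}, who obtained sequences of effective dimension close to $1$ from
two sequences of positive dimension that are independent, in a sense
defined by Kolmogorov complexity. We cannot assume independence. We can
only choose one sequence outside a small set, and then another outside a
small set depending on the first. In the finite setting, such a pair is
known as a block source. The idea of using its second block as a seed
for its first goes back to Nisan and Zuckerman \cite{NZ}, and has been
applied to condensers by Goodman, Li, and Zuckerman \cite{GLZ}, among
others.

In Section \ref{ampsec} we construct our functions of two variables, and
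in Section \ref{cardsec} we use them to prove the main result. In Section
\ref{logsec} we prove its analog for logarithmic Hausdorff measures. In
Section \ref{idealsec} we return to the setting of \cite{HJS}. We show
that every Turing ideal has dimension $0$ or $1$, and that $\non(\HDZ)$
is the least number of coarse similarity classes whose union is not
Lebesgue null. Section \ref{qsec} contains some questions.

We now fix our notation. Logarithms are to base $2$, and $\exp(x)=2^x$.
The $k$-fold iterates of these functions are $\log^{(k)}$ and
$\exp^{(k)}$, which are the identity for $k=0$. For a binary string
$\sigma$, the cylinder $[\sigma] \subseteq 2^\omega$ has diameter
$2^{-|\sigma|}$. We write $\lambda$ for the coin-toss measure on
$2^\omega$, and $\dim$ for Hausdorff dimension.

\begin{definition}
A \emph{scale} is a function $f : \omega \to \R$ such that $\lim_n
f(n)=\infty$ and $f(n) \leq n$ for almost all $n$. The
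\emph{$f$-weight} of a set of strings $W$ is $\sum_{\sigma \in W}
2^{-f(|\sigma|)}$. Let $W^\infty$ be the set of all $X \in 2^\omega$ with
infinitely many initial segments in $W$. Let $\N_f$ be the family of all
sets contained in $W^\infty$ for some $W$ of finite $f$-weight.
\end{definition}

Thus $\N_f$ is the $\sigma$-ideal of null sets for the Hausdorff measure
that assigns cost $2^{-f(n)}$ to a cylinder of diameter $2^{-n}$. It
contains all countable sets, and its members are $\lambda$-null. If $f(n)
\leq u(n)$ for almost all $n$ then $\N_f \subseteq \N_u$, so we may
specify a scale by a formula in $n$ that makes sense only for large $n$.
For instance, $\N_{sn}$ is the null ideal of $s$-dimensional Hausdorff
measure on $2^\omega$.

We will use the following standard fact several times.

\begin{lemma}
\label{pull}
Let $\I$ and $\J$ be families as above, on $\Omega$ and $\Omega'$
respectively. Suppose that $\phi : \Omega \to \Omega'$ and that
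$\phi^{-1}(B) \in \I$ for all $B \in \J$. Then $\non(\J) \leq \non(\I)$
and $\cov(\I) \leq \cov(\J)$. In particular, these inequalities hold if
$\Omega=\Omega'$ and $\J \subseteq \I$.
\end{lemma}

\begin{proof}
If $A \notin \I$ then $\phi(A) \notin \J$, and the preimages of the
members of a cover of $\Omega'$ form a cover of $\Omega$.
\end{proof}

\section{List decoding and Hausdorff dimension}
\label{ampsec}

Our goal in this section is to construct functions of the following kind,
with $u$ much larger than $f$.

\begin{definition}
\label{ampdef}
Let $f$ and $u$ be scales. A function $F : 2^\omega \times 2^\omega \to
2^\omega$ is an \emph{$(f,u)$-amplifier} if for every $N \in \N_u$ there
is a $P \in \N_f$ such that
\[
\{Y : F(X,Y) \in N\} \in \N_f \quad \text{for all } X \notin P.
\]
\end{definition}

The reason for this definition is the next lemma.

\begin{lemma}
\label{amplem}
Let $F$ be an $(f,u)$-amplifier.
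\begin{enumerate}
\item If $A,B \subseteq 2^\omega$ are not in $\N_f$, then $F(A \times B)
\notin \N_u$.
\item $\non(\N_u) \leq \non(\N_f)$.
\item $\cov(\N_f) \leq \cov(\N_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N \in \N_u$, and let $P$ be as in the definition. Choose $X \in
A \setminus P$. Since $B \notin \N_f$, there is a $Y \in B$ with $F(X,Y)
\notin N$. So $F(A \times B) \neq N$.

(2) If $A \notin \N_f$ then $A$ is infinite, so $|F(A \times A)| \leq
|A|$. Now apply (1).

(3) Let $\kappa<\cov(\N_f)$. For $\alpha<\kappa$, let $N_\alpha \in
\N_u$, and let $P_\alpha$ correspond to $N_\alpha$ as in the definition.
There is an $X$ that is in no $P_\alpha$. The sets $\{Y : F(X,Y) \in
N_\alpha\}$ are then all in $\N_f$, so there is a $Y$ that is in none of
them. Thus $F(X,Y) \notin \bigcup_{\alpha<\kappa} N_\alpha$.
\end{proof}

We think of a function $E : \bits^L \times \bits^w \to \bits^m$ as a
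code. The codeword for a message $x$ has one coordinate for each $y \in
\bits^w$, and the symbol in that coordinate is $E(x,y)$. We need the form
of list decoding in which we are given a set $D$ of symbols and must list
all messages whose codewords have many symbols in $D$. The following lemma
is the usual random construction of such codes (see \cite{V} for
background), with parameters suited to our purposes.

\begin{lemma}
\label{code}
Let $L,w,m,\ell,c$ be positive integers such that $\ell \leq 2^m$ and
\begin{equation}
\label{codeeq}
\left(\frac{3 \cdot 2^w \ell}{c\, 2^m}\right)^c \leq 2^{-2L}.
\end{equation}
Then there is an $E : \bits^L \times \bits^w \to \bits^m$ with the
following property. Say that $x$ is \emph{$D$-heavy} if $E(x,y) \in D$
for at least $c$ strings $y$. Then for every $D \subseteq \bits^m$ with
$|D| \leq \ell$, there are at most $m\ell/L$ many $D$-heavy strings.
\end{lemma}

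\begin{proof}
It is enough to consider sets $D$ of size exactly $\ell$. Choose the
values of $E$ uniformly and independently at random, and fix $D$. The
probability that a given $x$ is $D$-heavy is at most
\[
\binom{2^w}{c}\left(\frac{\ell}{2^m}\right)^c \leq
\left(\frac{3 \cdot 2^w}{c}\right)^c\left(\frac{\ell}{2^m}\right)^c \leq
2^{-2L},
\]
and these events are independent for different $x$. Let $k=\lfloor
m\ell/L \rfloor+1$. The probability that there are at least $k$ many
$D$-heavy strings is at most $2^{Lk}2^{-2Lk}<2^{-m\ell}$. There are at
most $2^{m\ell}$ choices for $D$, so some $E$ works for all of them.
\end{proof}

Note that such an $E$ can be found effectively from the parameters, by
exhaustive search.

Before stating our main construction, we describe the idea. A null set
$N$ gives us a martingale that does well on every element of $N$. We build
$F(X,Y)$ in blocks, and want to keep the martingale from gaining much
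anywhere inside a block. Whatever the earlier blocks are, only a small
fraction of the possible next blocks allow a large gain. We treat these
as the set $D$ in Lemma \ref{code}, and encode a very long initial segment
of $X$. If this segment is heavy, then it lies in a set that is tiny
compared to the number of strings of its length. If it is not, then only
a short list of coordinates of its codeword have symbols in $D$. We use a
short segment of $Y$ to choose a coordinate, and the $Y$ that land on the
list infinitely often again form a small set. The codes are fixed in
advance, so $N$ plays a role only in the verification.

\begin{proposition}
\label{construct}
Let $f$ and $u$ be scales. For $j \geq j_0$, let $n_j$, $L_j$, $d_j$, and
$g_j$ be computable sequences of positive integers, the first three
strictly increasing. Let $m_j=n_{j+1}-n_j$ and $w_j=d_{j+1}-d_j$. Suppose
that the following hold.
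\begin{enumerate}
\item[(i)] $g_j \leq m_j \leq L_j$ and $g_j+\log L_j \leq w_j$ for all
$j \geq j_0$.
\item[(ii)] $\sum_j 2^{n_{j+1}-f(L_j)}<\infty$.
\item[(iii)] $\sum_j 2^{d_{j+1}-g_j-f(d_{j+1})}<\infty$.
\item[(iv)] $g_{j_0}+\cdots+g_j \leq n-u(n)$ whenever $j \geq j_0$ and
$n_j \leq n<n_{j+1}$.
\end{enumerate}
Then there is a total computable $(f,u)$-amplifier.
\end{proposition}

\begin{proof}
For each $j \geq j_0$, we apply Lemma \ref{code} to $L_j$, $w_j$, and
$m_j$, with
\[
\ell_j=2^{m_j-g_j} \quad \text{and} \quad c_j=2^{w_j-g_j+4}.
\]
The fraction in \eqref{codeeq} is then $3/16$, and $c_j \geq L_j$ by (i),
so \eqref{codeeq} holds. Let $E_j$ be the resulting code. Since $m_j \leq
L_j$, each set of at most $\ell_j$ symbols has at most $2^{m_j}$ heavy
strings. Let $F(X,Y)$ be the sequence that begins with $n_{j_0}$ zeros
and, for each $j \geq j_0$, has the string
\[
E_j(X \uhr L_j,\ Y \uhr [d_j,d_{j+1}))
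\]
in positions $[n_j,n_{j+1})$. Clearly $F$ is total and computable.

Let $N \subseteq W^\infty$, where $W$ has finite $u$-weight. Choose
positive reals $r_n$ tending to infinity slowly enough that $\sum_{\sigma
\in W} r_{|\sigma|}2^{-u(|\sigma|)}<\infty$. Define a finite Borel measure
$\nu$ by
\[
\nu(B)=\lambda(B)+\sum_{\sigma \in W}
r_{|\sigma|}2^{|\sigma|-u(|\sigma|)}\lambda(B \cap [\sigma]),
\]
and let $M(\sigma)=2^{|\sigma|}\nu([\sigma])$. Then $M$ is positive, and
$M(\sigma) \geq r_{|\sigma|}2^{|\sigma|-u(|\sigma|)}$ for all $\sigma \in
W$. Hence
\begin{equation}
\label{win}
\sup_n \frac{M(Z \uhr n)}{2^{n-u(n)}}=\infty \quad \text{for all } Z \in N.
\end{equation}

For $\sigma$ of length $n_j$, let $D_\sigma$ be the set of all $\tau \in
\bits^{m_j}$ that have an initial segment $\tau'$, possibly $\tau$ itself,
with $M(\sigma\tau') \geq 2^{g_j}M(\sigma)$. The minimal such strings
$\tau'$ give disjoint cylinders $[\sigma\tau']$, and each satisfies
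$\nu([\sigma\tau']) \geq 2^{g_j-|\tau'|}\nu([\sigma])$. So the sum of
$2^{-|\tau'|}$ over these strings is at most $2^{-g_j}$, which means that
$|D_\sigma| \leq \ell_j$.

Let $P_j$ be the set of all $x \in \bits^{L_j}$ that are $D_\sigma$-heavy
for some $\sigma$ of length $n_j$. Then $|P_j| \leq
2^{n_j}2^{m_j}=2^{n_{j+1}}$. By (ii), $\bigcup_j P_j$ has finite
$f$-weight, so $P=(\bigcup_j P_j)^\infty$ is in $\N_f$. We claim that $P$
is as required by Definition \ref{ampdef}.

Fix $X \notin P$, and let $j_1 \geq j_0$ be such that $X \uhr L_j \notin
P_j$ for all $j \geq j_1$. With $X$ fixed, $F(X,Y) \uhr n_j$ depends only
on $\alpha=Y \uhr d_j$, so we may denote it by $\sigma(\alpha)$. For $j
\geq j_1$, let
\[
Q_j=\{\alpha y : \alpha \in \bits^{d_j},\ y \in \bits^{w_j},\
E_j(X \uhr L_j,y) \in D_{\sigma(\alpha)}\}.
\]
Since $X \uhr L_j$ is not $D_{\sigma(\alpha)}$-heavy, each $\alpha$
contributes fewer than $c_j$ strings to $Q_j$. Thus $|Q_j| \leq
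2^{d_j}c_j=2^{d_{j+1}-g_j+4}$. By (iii), $Q=(\bigcup_{j \geq j_1}
Q_j)^\infty$ is in $\N_f$.

Now let $Y \notin Q$ and $Z=F(X,Y)$. There is a $j_2 \geq j_1$ such that
for all $j \geq j_2$ we have $Y \uhr d_{j+1} \notin Q_j$, and hence $Z
\uhr [n_j,n_{j+1}) \notin D_{Z \uhr n_j}$. For these $j$, we have $M(Z
\uhr n)<2^{g_j}M(Z \uhr n_j)$ for all $n \in [n_j,n_{j+1}]$. By induction
and (iv), if $j \geq j_2$ and $n_j \leq n<n_{j+1}$ then
\[
M(Z \uhr n) \leq 2^{g_{j_2}+\cdots+g_j}M(Z \uhr n_{j_2}) \leq
2^{n-u(n)}M(Z \uhr n_{j_2}).
\]
So $Z \notin N$ by \eqref{win}. Thus $\{Y : F(X,Y) \in N\} \subseteq Q$,
which proves the claim.
\end{proof}

It remains to choose the parameters. For the rest of the paper, let
\[
v(n)=2^{\sqrt{\log n}} \quad \text{and} \quad
u_k(n)=n-16^k\sqrt{\log^{(k)} n} \quad (k \geq 0).
\]
In particular, $u_0(n)=n-\sqrt{n}$. Note that $v$ grows more slowly than
$n^\epsilon$ for every $\epsilon>0$. Every set in $\N_v$ has dimension
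$0$, while every set of dimension less than $1$ is in $\N_{u_0}$.

\begin{theorem}
\label{ampthm}
\begin{enumerate}
\item There is a total computable $(v,u_0)$-amplifier.
\item For each $k \geq 0$, there is a total computable
$(u_k,u_{k+1})$-amplifier.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we check the hypotheses of Proposition \ref{construct}.

(1) Let $a_i=\exp^{(3)}(i)$. Then
\[
v(a_{i+1})=a_i, \qquad a_{i+1} \geq a_i^2, \qquad \log a_{2^i}=a_i.
\]
Let $j_0=4$, and let
\[
n_j=a_{2^j}, \qquad L_j=n_{j+2}, \qquad d_j=a_{2j+2}, \qquad
g_j=d_{j+1}-2d_j.
\]
For $j \geq 4$ we have $2j+5 \leq 2^j$, so $d_{j+1}^2 \leq a_{2j+5} \leq
n_j$. Hence $g_{j_0}+\cdots+g_j \leq d_{j+1} \leq \sqrt{n_j}$, which gives
(iv). It also follows that $g_j \leq n_j \leq m_j \leq L_j$. Since $\log
L_j=a_{j+2} \leq d_j$, we have $g_j+\log L_j \leq w_j$, so (i) holds.
Condition (ii) holds because
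\[
v(L_j)=a_{2^{j+2}-1} \geq a_{2^{j+1}+1} \geq n_{j+1}^2.
\]
Condition (iii) holds because $d_{j+1}-g_j=2d_j$, while
$v(d_{j+1})=a_{2j+3} \geq d_j^2$.

(2) Let $b_j=\exp^{(k)}(4^j)$. Then $b_j \geq 4^j$ and $b_{j+1} \geq
4b_j$. Let
\[
n_j=2^{b_j}, \qquad L_j=2n_{j+1}, \qquad d_j=2b_j, \qquad
g_j=16^k2^{j+3}.
\]
We have $w_j \geq \frac{3}{2}b_{j+1}$ and $\log L_j=b_{j+1}+1$. We also
have $b_j \leq m_j \leq L_j$ and $\lim_j g_j/b_j=0$. So (i) holds if $j_0$
is large enough. For large $j$ we have $u_k(L_j) \geq
\frac{3}{4}L_j=\frac{3}{2}n_{j+1}$, which gives (ii). Since $d_{j+1} \leq
b_{j+2}$,
\[
d_{j+1}-u_k(d_{j+1}) \leq 16^k\sqrt{4^{j+2}}=g_j/2,
\]
so the $j$th term of the sum in (iii) is at most $2^{-g_j/2}$. Finally,
\[
g_{j_0}+\cdots+g_j \leq 16^k2^{j+4}=16^{k+1}\sqrt{\log^{(k+1)} n_j},
\]
which gives (iv).
\end{proof}

Part (1) of the theorem and part (1) of Lemma \ref{amplem} yield the
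following.

\begin{corollary}
\label{dimcor}
There is a total computable $F : 2^\omega \times 2^\omega \to 2^\omega$
such that $\dim F(A \times B)=1$ for all $A,B \subseteq 2^\omega$ of
positive Hausdorff dimension.
\end{corollary}

\section{Uniformities and covering numbers}
\label{cardsec}

We first work in $2^\omega$, and then pass to Euclidean space.

\begin{theorem}
\label{cantor}
Let $\I$ be a family of subsets of $2^\omega$, closed under subsets, such
that $\N_v \subseteq \I \subseteq \N_{u_k}$ for some $k$. Then
$\non(\I)=\non(\HDZ)$ and $\cov(\I)=\cov(\HDZ)$. In particular, these
equations hold for the following families.
\begin{enumerate}
\item The family of sets of dimension less than $1$, and the
$\sigma$-ideal it generates.
\item The ideal $\N_f$, if there are $\epsilon>0$ and $k \geq 1$ such that
\[
n^\epsilon \leq f(n) \leq n-\log^{(k)} n \quad \text{for almost all } n.
\]
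\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{pull}, Lemma \ref{amplem}, and Theorem \ref{ampthm},
\[
\non(\N_v) \leq \non(\I) \leq \non(\N_{u_k}) \leq \cdots \leq
\non(\N_{u_0}) \leq \non(\N_v)
\]
and
\[
\cov(\N_v) \geq \cov(\I) \geq \cov(\N_{u_k}) \geq \cdots \geq
\cov(\N_{u_0}) \geq \cov(\N_v).
\]
So all such families have the same uniformity and covering number. The
ideal $\HDZ$ and the families in (1) lie between $\N_v$ and $\N_{u_0}$.
For $f$ as in (2), we have $v(n) \leq f(n) \leq u_k(n)$ for almost all
$n$.
\end{proof}

For $t>0$, say that $K \subseteq \R^p$ is \emph{$t$-large} if there are a
constant $C$ and a Borel probability measure $\mu$, with compact support
contained in $K$, such that every ball of radius $r$ has measure at most
$Cr^t$. Clearly $\R^p$ is $p$-large. Frostman's Lemma (see
\cite[Theorem 8.8]{Mattila}) says that a Borel set of positive
$t$-dimensional Hausdorff measure is $t$-large.

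\begin{theorem}
\label{euclid}
Let $K \subseteq \R^p$ be $t$-large. Let $\I$ be a family of subsets of
$K$, closed under subsets, that contains every subset of $K$ of dimension
$0$ and contains only sets of dimension less than $t$. Then
$\non(\I)=\non(\HDZ)$ and $\cov(\I)=\cov(\HDZ)$.
\end{theorem}

\begin{proof}
Let $\pi : 2^\omega \to [0,1]^p$ be the surjection that reads a sequence
as $p$ interleaved binary expansions. It maps each cylinder of diameter
$2^{-n}$ to a set of diameter at most $2\sqrt{p}\,2^{-n/p}$, so it
preserves having dimension $0$. For $A \subseteq 2^\omega$, let $A^*=K
\cap (\pi(A)+\mathbb Z^p)$. If $A \in \HDZ$ then $A^*$ has dimension $0$,
so $A^* \in \I$. This operation takes covers of $2^\omega$ to covers of
$K$, so $\cov(\I) \leq \cov(\HDZ)$. Furthermore, each $B \subseteq K$ is
contained in $A^*$ for some $A$ with $|A| \leq |B|$, so $\non(\HDZ) \leq
\non(\I)$.

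For the other two inequalities, by Lemma \ref{pull} and part (1) of
Theorem \ref{cantor}, it is enough to find a $\phi : 2^\omega \to K$ such
that $\dim \phi^{-1}(B) \leq (\dim B)/t$ for all $B \subseteq K$.

Let $\mu$ witness that $K$ is $t$-large. To each half-open dyadic cube $Q$
of side at most $1$, assign a possibly empty half-open interval $I_Q
\subseteq [0,1)$ of length $\mu(Q)$. We do so in such a way that the
intervals assigned to the unit cubes partition $[0,1)$, and those assigned
to the $2^p$ children of $Q$ partition $I_Q$. For $X \in 2^\omega$, let
$\xi(X)$ be the fractional part of the real with binary expansion $0.X$.
The cubes $Q$ with $\xi(X) \in I_Q$ form a nested sequence, and we let
$\phi(X)$ be the unique point in all of their closures. Each of these
cubes has positive measure, so $\phi(X)$ is in the support of $\mu$, and
hence in $K$.

Let $U \subseteq \R^p$ have diameter $r \in (0,1]$, and let $m$ be such
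that $2^{-m-1}<r \leq 2^{-m}$. Then $U$ meets the closures of at most
$3^p$ dyadic cubes $Q$ of side $2^{-m}$, and $\phi^{-1}(U)$ is covered by
the corresponding sets $\xi^{-1}(I_Q)$. Each of these sets is covered by
at most four cylinders of diameter at most $\mu(Q)$, and $\mu(Q) \leq
C'r^t$ for a constant $C'$ independent of $U$. It follows that if $B$ has
$s$-dimensional Hausdorff measure $0$, then $\phi^{-1}(B)$ has
$(s/t)$-dimensional Hausdorff measure $0$. So $\phi$ is as required.
\end{proof}

We can now answer the questions in the introduction.

\begin{corollary}
\label{maincor}
If $0<s<p$ then
\[
\non(\N^s_p)=\non(\HDZ) \quad \text{and} \quad \cov(\N^s_p)=\cov(\HDZ).
\]
The same holds for the ideal of sets of $\sigma$-finite $s$-dimensional
Hausdorff measure, and for the restriction of either ideal to any Borel
set $K \subseteq \R^p$ with $\dim K>s$.
\end{corollary}

\begin{proof}
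Both ideals contain all sets of dimension $0$, and contain only sets of
dimension at most $s$. Apply Theorem \ref{euclid} with $s<t<\dim K$,
taking $K=\R^p$ for the unrestricted ideals.
\end{proof}

Together with Fremlin's results, this corollary shows that none of the
four standard cardinal invariants of $\N^s_p$ depends on $s$ or $p$.
Taking $K=\R^p$ and $t=p$ in Theorem \ref{euclid} gives the following
more concrete statements.

\begin{corollary}
Let $\kappa$ be a cardinal.
\begin{enumerate}
\item If $\R^p$ has a subset of size at most $\kappa$ with positive
dimension, then it has one with dimension $p$.
\item If $\R^p$ is a union of $\kappa$ sets of dimension less than $p$,
then it is a union of $\kappa$ sets of dimension $0$.
\end{enumerate}
\end{corollary}

\begin{observation}
The term $\log^{(k)} n$ in Theorem \ref{cantor} cannot be replaced by a
constant. For $f(n)=n-c$, the ideal $\N_f$ consists of the
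$\lambda$-null sets, and by \cite{SS}, \cite{ES}, and Corollary
\ref{maincor}, each of $\non(\HDZ)<\non(\N)$ and $\cov(\N)<\cov(\HDZ)$ is
consistent.
\end{observation}

Monin's argument identifies a whole interval of density conditions with a
single combinatorial one. The same happens here. Let $\Omega=\prod_{n \geq
1}\bits^{2n}$. By a \emph{slalom} we mean a sequence of sets $S(n)
\subseteq \bits^{2n}$ with $|S(n)| \leq 2^n$. Say that $S$ \emph{catches}
$x \in \Omega$ if $x(n) \in S(n)$ for infinitely many $n$.

\begin{theorem}
The least size of a subset of $\Omega$ whose elements are not all caught
by any one slalom is $\non(\HDZ)$. The least number of slaloms needed to
catch every element of $\Omega$ is $\cov(\HDZ)$.
\end{theorem}

\begin{proof}
Let $\J$ be the family of subsets of $\Omega$ whose elements are all
caught by one slalom. For a slalom $S$, the set $\bigcup_n S(n)$ has
finite weight for the scale $3n/4$. So the map $X \mapsto (X \uhr 2n)_{n
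\geq 1}$ pulls members of $\J$ back to members of $\N_{3n/4}$.

In the other direction, map $x \in \Omega$ to the concatenation
$x(1)x(2)\cdots$, in which $x(n)$ occupies positions $[n(n-1),n(n+1))$.
Let $W$ have finite weight for the scale $n^{1/3}$. Let $S(n)$ consist of
the restrictions to these positions of the $\sigma \in W$ with $n(n+1)
\leq |\sigma|<(n+1)(n+2)$. Then $|S(n)|=O(2^{(n+2)^{2/3}})$, so $S$
becomes a slalom once we replace finitely many of its terms by
$\emptyset$. This slalom catches every $x$ whose image is in $W^\infty$.
So our second map pulls members of $\N_{n^{1/3}}$ back to members of $\J$.

The theorem now follows from Lemma \ref{pull} and part (2) of Theorem
\ref{cantor}.
\end{proof}

\section{Logarithmic Hausdorff measures}
\label{logsec}

Sets of dimension $0$ are often measured by the gauge functions
$(\log(1/r))^{-s}$ for $s>0$, which correspond to the scales $s\log n$.
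These scales are far below $v$, so Theorem \ref{cantor} does not apply to
them. Nevertheless, Lemma \ref{code} shows that here too the parameter $s$
is irrelevant. The argument is simpler in one respect, because the set of
forbidden blocks need not depend on the earlier blocks. On the other hand,
it uses the full strength of the bound $m\ell/L$.

\begin{theorem}
\label{logthm}
For every $s>0$, there is a total computable $(s\log n,2s\log
n)$-amplifier.
\end{theorem}

\begin{proof}
Choose a rational $t \in (0,s)$ such that $2t+t^2>2s$. Let
\[
w_j=2^j, \quad m_j=4w_j, \quad c_j=\lceil 2^{tj} \rceil, \quad
L_j=c_jw_j, \quad \ell_j=\lceil 2^{(2t+t^2)j} \rceil.
\]
Let $j_0$ be such that $3\ell_j \leq 2^{w_j}$ for all $j \geq j_0$. For
these $j$, the fraction in \eqref{codeeq} is at most $2^{-2w_j}$, so
\eqref{codeeq} holds, and Lemma \ref{code} gives us a code $E_j$. Let
$F(X,Y)$ begin with $2^{j_0+2}$ zeros and, for each $j \geq j_0$, have
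$E_j(X \uhr L_j,Y \uhr w_j)$ in positions $[2^{j+2},2^{j+3})$.

Let $N \subseteq W^\infty$, where $W$ has finite weight for the scale
$2s\log n$. Let
\[
D_j=\{\sigma \uhr [2^{j+2},2^{j+3}) : \sigma \in W \text{ and } 2^{j+3}
\leq |\sigma|<2^{j+4}\}.
\]
Each $\sigma$ in this definition has weight at least $2^{-2s(j+4)}$, so
$|D_j|=O(2^{2sj})$. Hence there is a $j_1 \geq j_0$ such that $|D_j| \leq
\ell_j$ for all $j \geq j_1$. For these $j$, let $P_j$ be the set of
$D_j$-heavy strings. Then $|P_j| \leq 4\ell_j/c_j \leq 8 \cdot
2^{t(1+t)j}$. The weight of $P_j$ for the scale $s\log n$ is therefore
\[
|P_j|L_j^{-s} \leq 8 \cdot 2^{(t-s)(1+t)j}.
\]
These weights are summable, so $P=(\bigcup_{j \geq j_1} P_j)^\infty$ is in
$\N_{s\log n}$.

Let $X \notin P$, and let $Q_j=\{y \in \bits^{w_j} : E_j(X \uhr L_j,y) \in
D_j\}$. For almost all $j$ we have $|Q_j|<c_j$, so the weight of $Q_j$ is
at most $2 \cdot 2^{(t-s)j}$. Thus $Q=(\bigcup_{j \geq j_0} Q_j)^\infty$
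is in $\N_{s\log n}$. If $F(X,Y) \in N$, then $F(X,Y) \uhr
[2^{j+2},2^{j+3}) \in D_j$ for infinitely many $j$, and hence $Y \in Q$.
\end{proof}

\begin{corollary}
\label{logcor}
The cardinals $\non(\N_{s\log n})$ and $\cov(\N_{s\log n})$ do not depend
on $s>0$.
\end{corollary}

\begin{proof}
Given $s<s'$, choose $k$ with $s' \leq 2^ks$, and argue as in the proof of
Theorem \ref{cantor}, using Theorem \ref{logthm} $k$ times.
\end{proof}

\section{Turing ideals and coarse similarity classes}
\label{idealsec}

So far we have not used the fact that our amplifiers are computable. A
\emph{Turing ideal} is a nonempty $U \subseteq 2^\omega$ that contains
every sequence computable from the join of two of its elements. Such a set
is closed under all of our amplifiers, so we have the following $0$-$1$
law.

\begin{theorem}
\label{idealthm}
Let $U$ be a Turing ideal. Then either $U \in \N_v$, or $U \notin
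\N_{u_k}$ for all $k$. In particular, the Hausdorff dimension of $U$ is
$0$ or $1$.
\end{theorem}

\begin{proof}
If $F$ is total and computable then $F(U \times U) \subseteq U$. So if $U
\notin \N_v$, then Theorem \ref{ampthm} and part (1) of Lemma \ref{amplem}
show by induction that $U \notin \N_{u_k}$ for all $k$.
\end{proof}

\begin{corollary}
If $M$ is a transitive model of \textup{ZF}, then $2^\omega \cap M$ has
Hausdorff dimension $0$ or $1$.
\end{corollary}

Closure under arithmetic operations would not be enough for Theorem
\ref{idealthm}. Mauldin \cite{Mau} showed that under the Continuum
Hypothesis, $\R$ has subfields of every dimension between $0$ and $1$.

Two elements of $2^\omega$ are \emph{coarsely similar} if the set of
positions at which they differ has asymptotic density $0$. The resulting
equivalence classes are the points of the metric space studied in
\cite{HJS}. For $A \subseteq 2^\omega$, let $\widetilde{A}$ be the union
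of the classes that meet $A$. To relate $\widetilde{A}$ to the dimension
of $A$, we use three known facts. Here $\dim^D(X)$ is the effective
Hausdorff dimension of $X$ relative to the oracle $D$.
\begin{enumerate}
\item A set is $\lambda$-null if and only if there is a $D$ relative to
which none of its elements is $1$-random.
\item For every nonempty $A \subseteq 2^\omega$, we have $\dim A=\min_D
\sup_{X \in A}\dim^D(X)$. This is the point-to-set principle; see Lutz and
Lutz \cite{LL}.
\item We have $\dim^D(X)=1$ if and only if $X$ is coarsely similar to a
sequence that is $1$-random relative to $D$. This is the relativized form
of a theorem of Greenberg, Miller, Shen, and Westrick \cite{GMSW}.
\end{enumerate}

\begin{lemma}
\label{coarselem}
The set $\widetilde{A}$ is $\lambda$-null if and only if $A$ is a
countable union of sets of dimension less than $1$.
\end{lemma}

\begin{proof}
If $\dim A<1$ then by (2) there is a $D$ such that $\dim^D(X)<1$ for all
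$X \in A$, so $\widetilde{A}$ is null by (3) and (1). Since the operation
$A \mapsto \widetilde{A}$ commutes with unions, we have the ``if''
direction. Conversely, if $\widetilde{A}$ is null then by (1) and (3)
there is a $D$ such that $\dim^D(X)<1$ for all $X \in A$. Then $A$ is the
union of the sets $\{X \in A : \dim^D(X) \leq 1-1/k\}$ for $k \geq 1$,
each of which has dimension less than $1$ by (2).
\end{proof}

\begin{theorem}
The least number of coarse similarity classes whose union is not
$\lambda$-null is $\non(\HDZ)$. The least number of $\lambda$-null sets,
each closed under coarse similarity, needed to cover $2^\omega$ is
$\cov(\HDZ)$.
\end{theorem}

\begin{proof}
These numbers are the uniformity and covering number of $\{A :
\lambda(\widetilde{A})=0\}$. By Lemma \ref{coarselem}, this family is the
$\sigma$-ideal in part (1) of Theorem \ref{cantor}.
\end{proof}

Hirschfeldt, Jockusch, and Schupp \cite[Section 3]{HJS} studied the
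topology of the set of coarse similarity classes generated by a Turing
ideal. We can now say when this set is large in the sense of measure.

\begin{corollary}
Let $U$ be a Turing ideal. If $\dim U=0$ then $\widetilde{U}$ is
$\lambda$-null. Otherwise, $\widetilde{U}$ has outer measure $1$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{coarselem}. If $\dim U>0$ then
$U \notin \N_{u_0}$ by Theorem \ref{idealthm}, so $U$ is not a countable
union of sets of dimension less than $1$, and hence $\widetilde{U}$ is not
null. Let $H \supseteq \widetilde{U}$ be measurable. The set of sequences
all of whose finite variants are in $H$ is a measurable tail set
containing $\widetilde{U}$. By Kolmogorov's $0$-$1$ Law it has measure
$1$, and hence so does $H$.
\end{proof}

\section{Open Questions}
\label{qsec}

Theorem \ref{cantor} and Corollary \ref{logcor} give two ranges of scales
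on which the uniformity and covering number are constant. Our amplifiers
do not bridge the gap between these ranges.

\begin{question}
Is it consistent that $\non(\N_{\log n})<\non(\HDZ)$? Is it consistent
that $\cov(\HDZ)<\cov(\N_{\log n})$?
\end{question}

At the other end, each application of Theorem \ref{ampthm} gains one
logarithm, and we can compose only finitely many amplifiers. Let $\log^*
n$ be the least $k$ such that $\log^{(k)} n \leq 1$.

\begin{question}
Does ZFC prove that $\N_{n-\log^* n}$ has the same uniformity and covering
number as $\HDZ$? Can a Turing ideal of dimension $1$ belong to
$\N_{n-\log^* n}$?
\end{question}

\end{document}
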